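\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Avoiding Approximate Squares over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_k$ be the least number such that, in some infinite word over $k$
letters, any two adjacent subwords of equal length agree in at most a
fraction $\alpha_k$ of their positions. We prove three results about
$\alpha_k$. First, we give a lower bound valid for every $k$. Second, we show
that $\alpha_k\le 1/\lfloor k/15\rfloor$ for $k\ge15$. Finally, we show that
our lower bound is asymptotically sharp:
$k\alpha_k\to 2\sqrt{2e}-3\doteq 1.6633$. This solves, asymptotically, a
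problem left open by Krieger, Ochem, Rampersad, and Shallit in 2007.
\end{abstract}

\section{Introduction}

An {\it approximate square} is a word $xx'$ whose halves are nearly equal, such
as {\tt hocuspocus}. To make this precise, for words $x,x'$ of the same length
$n\ge1$ let $s(x,x')$ be the number of positions in which they agree, divided
by $n$. The {\it similarity} of a finite or infinite word is the supremum of
$s(x,x')$ over its subwords $xx'$ with $|x|=|x'|$. We let $\alpha_k$ denote the
least similarity of an infinite word over $k$ letters; the minimum exists by
compactness. Since long binary words contain squares, $\alpha_2=1$.

Krieger, Ochem, Rampersad, and Shallit \cite{KORS,ORS} introduced the problem of
finding $\alpha_k$. They proved that $\alpha_3=3/4$ and $\alpha_4=1/2$, and used
the Lov\'asz local lemma to show that $\alpha_k\to0$. The problem was left open
for larger alphabets. Earlier, Beck \cite{Beck} had used the local lemma to find
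a binary word in which all sufficiently long adjacent subwords of equal length
differ in nearly half of their positions, or more.

Later work measured the likeness of $x$ and $x'$ by their longest common
subsequence, which is at least as long as the number of agreements. The words of
Camungol and Rampersad \cite{CR} therefore give upper bounds on $\alpha_k$, as
do the synchronization strings of Cheng, Haeupler, Li, Shahrasbi, and Wu
\cite{CHLSW}. The latter give $\alpha_k=O(k^{-1/2})$, the best published upper
bound that we know of. In the other direction $\alpha_k\ge 1/k$, since some
letter repeats among any $k+1$ consecutive ones.

In this paper we determine $\alpha_k$ up to a factor $1+o(1)$. Throughout, let
$$T=\sqrt{2e}\doteq2.3316,\qquad c=2T-3\doteq1.6633.$$
We prove that
$$\alpha_k=\frac{c+o(1)}{k}.$$
The lower bound comes from averaging the gaps between equal letters. For the
upper bound we first cover almost all positions by finite sets with the optimal
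distribution of gaps, then assign letters to these sets, and then fill in the
remaining positions with a few new letters. The general plan of following a
hypergraph matching by a sparse colouring is familiar from graph colouring; see,
for example, Joos and Mubayi \cite{JM}. Our method does not give the exact value
of $\alpha_k$ for any individual $k\ge5$.

\section{A lower bound from the gaps between equal letters}

We use the following terminology. If $w$ is a word indexed by a set
$X\subseteq\Z$, then an {\it $n$-match} is an integer $i$ such that $i,i+n\in X$
and $w_i=w_{i+n}$. We call $i$ and $i+n$ its {\it ends}. Thus an infinite word
has similarity at most $\alpha$ if and only if, for all $n\ge1$, every interval
of $n$ integers contains at most $\lfloor\alpha n\rfloor$ $n$-matches.

\begin{theorem}\label{lower}
If some infinite word over $k$ letters has similarity at most $\alpha$, then for
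every real $G>0$ we have
$$k\ \ge\ G-\sum_{1\le n<G}(G-n)\frac{\lfloor\alpha n\rfloor}{n}.$$
\end{theorem}

\begin{proof}
Let the word be $w_1w_2\cdots$, and let $g_i$ be the distance from $i$ to the
next occurrence of $w_i$, or $\infty$ if there is none. The sum of $\min(g_i,G)$
over the occurrences $i\le L$ of any one letter is at most $L+G$. If $g_i=n$
then $i$ is an $n$-match, so this happens for at most
$\lceil L/n\rceil\lfloor\alpha n\rfloor$ indices $i\le L$. Hence
$$k(L+G)\ \ge\ \sum_{i\le L}\min(g_i,G)\ \ge\
GL-\sum_{1\le n<G}(G-n)\lceil L/n\rceil\lfloor\alpha n\rfloor .$$
Now divide by $L$ and let $L\to\infty$.
\end{proof}

For example, $G=10$ gives $\alpha_7\ge1/4$, and $G=13$ gives $\alpha_9\ge1/5$.

\begin{corollary}\label{liminf}
We have $\liminf_{k\to\infty}k\alpha_k\ge c$.
\end{corollary}

\begin{proof}
The number $T$ satisfies
$$\int_1^T\frac{\lfloor t\rfloor}{t}\,dt=\ln2+2\ln\frac T2=1,\qquad
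\int_1^T\lfloor t\rfloor\,dt=c.$$
Suppose $\alpha_k\le c'/k$ for infinitely many $k$. Apply Theorem~\ref{lower}
with $\alpha=c'/k$ and $G=T/\alpha$, and multiply by $\alpha$. The sum becomes a
Riemann sum, and in the limit
$c'\ge T-\int_1^T(T-t)\lfloor t\rfloor t^{-1}\,dt=c$.
\end{proof}

\section{A word of similarity $1/m$ over $15m$ letters}

In this section we find the order of magnitude of $\alpha_k$. We work with words
indexed by sparse sets, since these are needed again in Section~\ref{final}. The
proof uses the counting method of Rosenfeld \cite{Ros}, in the form given by
Wanless and Wood \cite{WW}.

\begin{theorem}\label{sparse}
Let $M$ and $\theta$ be positive integers, and suppose $X\subseteq\Z$ has at
most $\theta$ elements in every interval of $M$ integers. Then there is a word
indexed by $X$, over $15\theta$ letters, such that for all $n\ge1$ every
interval of $n$ integers contains at most $n/M$ $n$-matches.
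\end{theorem}

\begin{proof}
For finite $Y\subseteq X$ let $g(Y)$ be the number of words indexed by $Y$ with
the stated property. By compactness, it suffices to show that
$g(Y)\ge9\theta\,g(Y\setminus\{x\})$ for all $x\in Y$. We use induction on $|Y|$.

There are $15\theta\,g(Y\setminus\{x\})$ ways to extend a good word on
$Y\setminus\{x\}$ to $Y$. If an extension is not good, then for some $n$ it has
$r=\lfloor n/M\rfloor+1$ $n$-matches in an interval of $n$ integers, one of
which has ends $x$ and $x'$, say. Given $r$, there are at most $2\theta$ choices
for $x'$, and $x'$ determines $n$. There are then at most
$\binom{2r\theta}{r-1}$ choices for the other matches.

Join the two ends of each of these $r$ matches by an edge. The result is a
disjoint union of paths. Keep one vertex other than $x$ from each path, and
delete the remaining $r$ vertices from $Y$. The extension is determined by its
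restriction to what is left, and this restriction is good. By induction there
are at most $(9\theta)^{1-r}g(Y\setminus\{x\})$ such restrictions. Since
$r^{r-1}/(r-1)!\le e^{r-1}$, the number of bad extensions is at most
$$2\theta\sum_{r\ge1}(2e/9)^{r-1}\,g(Y\setminus\{x\})\ \le\
6\theta\,g(Y\setminus\{x\}).$$
This completes the induction.
\end{proof}

Taking $X=\Z$ and $\theta=M=\lfloor k/15\rfloor$, we get the following.

\begin{corollary}
For $k\ge15$ we have $\alpha_k\le1/\lfloor k/15\rfloor$.
\end{corollary}

\section{Two patterns of gaps}

Suppose we want similarity $1/m$ with about $cm$ letters. The proof of
Corollary~\ref{liminf} tells us to use gaps between $m$ and $Tm$, each as often
as is allowed. Sums of consecutive gaps also produce matches, so the order of
the gaps matters. We let a letter either alternate between gaps of about $sm$
and $\sqrt2\,sm$, where $1\le s<\sqrt2$, or repeat a gap of about $sm$, where
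$2\le s<T$.

Accordingly, let $b\in\{\sqrt2,1\}$, and put $S_{\sqrt2}=[1,\sqrt2)$ and
$S_1=[2,T)$. Direct calculation gives
\begin{equation}\label{integrals}
\sum_b\int_{S_b}\frac{2\,ds}{s}=1,\qquad
\sum_b\int_{S_b}(1+b)\,ds=c,\qquad
\sum_b\int_{S_b}\frac{4\,ds}{(1+b)s^2}<0.63 .
\end{equation}
Given $b$, let $0=\lambda_0<\lambda_1<\cdots$ be the sequence with successive
differences $1,b,1,b,\ldots$. Let $f(t)$ be the number of triples $(b,a,h)$,
with $a\in\{0,1\}$ and $h\ge1$, such that
$t\in(\lambda_{a+h}-\lambda_a)S_b$.

\begin{lemma}\label{pattern}
For all $t>0$ we have $f(t)\le\lfloor t\rfloor$ and $f(t)\le0.63t+6$.
\end{lemma}

\begin{proof}
Put $\rho=1+\sqrt2$. The contribution $f_1(t)$ of $b=\sqrt2$ is the number of
terms of the list
$$1,\ \sqrt2,\ \rho,\ \rho,\ \rho+1,\ \rho+\sqrt2,\ 2\rho,\ 2\rho,\ \ldots$$
that lie in $(t/\sqrt2,t]$. The contribution $f_2(t)$ of $b=1$ is twice the
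number of integers in $(t/T,t/2]$. The list has four terms in each period
$\rho$, so
\begin{equation}\label{ceil}
f_1(t)\le4\lceil0.1214\,t\rceil,\qquad f_2(t)\le2\lceil0.0712\,t\rceil .
\end{equation}
This gives the second inequality, which implies the first for $t\ge19$. Clearly
$f(t)=0$ for $t<1$. The following table gives upper bounds in the remaining
range.
\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cccccccccc|}
\hline
$t$&$[1,2)$&$[2,\rho)$&$[\rho,4)$&$[4,2\rho)$&$[2\rho,6)$&$[6,8)$&$[8,10)$&
$[10,14)$&$[14,16)$&$[16,19)$\\
\hline
$f_1$&1&0&2&2&4&4&6&8&8&12\\
$f_2$&0&2&0&2&0&2&2&2&4&4\\
\hline
\end{tabular}
\end{center}
The first five columns follow from the definitions, using $T<\rho$ and
$\sqrt2\rho=\rho+1$. For $f_1$ on $[8,10)$, note that $(t/\sqrt2,t]$ has length
less than $\rho+1$, and a half-open interval of length $1$ contains at most two
terms of the list. The other entries follow from \eqref{ceil}.
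\end{proof}

\section{Covering almost all positions by chains}

In this section we cover most of $\Z$ by finite sets that follow the two
patterns. We need two tools. The first is Kahn's version
\cite[Theorem~1.2]{Kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn]\label{kahn}
For every integer $r$ and every $\eps>0$ there is $\zeta>0$ with the following
property. Suppose the edges of a finite hypergraph have size at most $r$ and
carry nonnegative weights with sum $W$. Suppose the edges through any one vertex
have total weight at most $1$, and the edges through any two distinct vertices
have total weight less than $\zeta$. Then there is a matching with at least
$(1-\eps)W$ edges.
\end{theorem}

The second is a standard consequence of the local lemma.

\begin{lemma}\label{lll}
For each $0<\gamma\le1$ there is $\delta>0$ with the following property. Let
$\xi_j$, $j\in\Z$, be independent random variables with finite ranges. For
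$j\in\Z$ and $h\ge1$ let $A_{j,h}$ be an event determined by
$\xi_j,\ldots,\xi_{j+h-1}$, with probability at most $\delta e^{-\gamma h}$.
Then some choice of the $\xi_j$ avoids all the $A_{j,h}$.
\end{lemma}

\begin{proof}
Give $A_{j,h}$ the weight $x_h=\delta e^{-\gamma h/2}$, where $\delta$ is chosen
so that $\sum_h hx_h\le\gamma/4$. The events sharing a variable with $A_{j,h}$
have total weight at most $\gamma h/4$. So the product of $1-x$ over their
weights $x$ is at least $e^{-\gamma h/2}$, and $\Pr(A_{j,h})$ is at most $x_h$
times this product. By the local lemma \cite[Lemma~5.1.1]{AS}, any finite set of
the events can be avoided. The result follows by compactness.
\end{proof}

We now fix notation for the rest of the paper. Let $Q$ be a large integer, at
least $1000$, and let $\eps=1/Q$. Let $\Lambda$ be an integer that is
sufficiently large in terms of $Q$. Let $m$ be a multiple of $Q^2$ that is
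sufficiently large in terms of $Q$ and $\Lambda$, and put $N=\Lambda m$.
Constants implied by $O(\cdot)$ are absolute, while those implied by
$O_*(\cdot)$ may depend on $Q$ and $\Lambda$. The intervals $B_j=[jN,(j+1)N)$
are called {\it blocks}.

Cut each $S_b$ into $Q$ equal half-open intervals. A {\it label} $\beta$
consists of a value of $b$, one of these intervals $[s_0,s_1)\subseteq S_b$, and
a {\it phase} $\varphi\in\{0,\ldots,Q-1\}$. The {\it epochs} of $\beta$ are the
shifted blocks $B_j+\varphi\eps N$. Put
$$\pi_\beta=\frac{2\eps(s_1-s_0)}{s_1},\qquad
p_\beta=\lceil(1+b)\eps(s_1-s_0)m\rceil .$$
We have $\eps/4<s_1-s_0<\eps$. By \eqref{integrals},
$\sum_\beta p_\beta\le cm+2Q^2$, and the sums over the labels of any one phase
satisfy
\begin{equation}\label{phase}
(1-\eps)\eps\le\sum\pi_\beta\le\eps,\qquad
\sum\frac{\pi_\beta^2}{p_\beta}\le\frac{0.63\,\eps}{m}.
\end{equation}
Finally, for $1\le n<N$ put
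$$\kappa_n=\bigl\lceil f(n/m)\,\min(1,\ 1-n/N+2\eps)\bigr\rceil .$$
By Lemma~\ref{pattern}, $\kappa_n\le f(n/m)\le n/m$.

\begin{theorem}\label{cover}
There is an assignment of labels to some of the integers, and a family of
disjoint subsets of $\Z$, called chains, with the following properties.
\begin{itemize}
\item[(a)] Each chain has at most $\Lambda$ elements. They all have the same
label $\beta$, and lie among the first $(1-\eps)N$ integers of one epoch of
$\beta$. Each epoch of $\beta$ contains at most $p_\beta$ chains with label
$\beta$.
\item[(b)] For $1\le n<N$, every interval of $n$ integers contains at most
$\kappa_n$ integers $i$ such that $i$ and $i+n$ lie in the same chain.
\item[(c)] Every interval of $m$ integers contains $O(\eps m)$ integers that lie
in no chain.
\item[(d)] If $I$ is an interval with $|I|\ge m$, and $1\le n\le\Lambda^2|I|$,
then for each $\beta$ there are at most $1.01\pi_\beta^2|I|$ integers $i\in I$
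such that $i$ and $i+n$ both have label $\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
First, we construct a fractional version of the chains. Fix a label $\beta$ and
one of its epochs $E$. Let $R$ be the largest even integer with
$R(1+b)s_1/2\le(1-2\eps)\Lambda$; then $R\le\Lambda$. Consider real parameters
$$s\in[s_0+2\eps^2,\ s_1-2\eps^2],\qquad y\in[0,(1+b)sm),\qquad
z_0,\ldots,z_{R-1}\in[0,\eps^2m].$$
We give $(s,y)$ the measure $(1-5\eps)\eps s_1^{-1}\,ds\,dy$, and take the $z_l$
to be independent uniform random variables. The parameters determine a set
$C=\{x_0<\cdots<x_{R-1}\}$ by
$$x_l=\min E+\lfloor y+\lambda_lsm+z_l\rfloor .$$
Let $\omega(C)$, the {\it weight} of $C$, be the measure of the parameters that
give $C$. We call $C$ a {\it candidate} if $\omega(C)>0$. The total weight of
the candidates is $(1-O(\eps))p_\beta$, and every candidate satisfies
\begin{equation}\label{span}
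x_1-\min E<8m,\qquad (1-4\eps)N<x_{R-2}-\min E<x_{R-1}-\min E<(1-\eps)N .
\end{equation}
A {\it difference} of $C$ is a number $x_{l'}-x_l$ with $l<l'$. Let $f_\beta(n)$
be the number of pairs $(a,h)$, with $a\in\{0,1\}$ and $h\ge1$, such that
$n/m\in(\lambda_{a+h}-\lambda_a)[s_0,s_1)$. The sum of $f_\beta(n)$ over the
labels of one phase is $f(n/m)$.

\begin{lemma}\label{weights}
Let $i\ne i'$ be integers, and let $n\ne n'$ be positive integers.
\begin{itemize}
\item[(i)] The candidates containing $i$ have total weight at most
$(1-5\eps)\pi_\beta$.
\item[(ii)] Those containing $i$ and $i+n$ have total weight at most
$(1-5\eps)\eps f_\beta(n)/n$.
\item[(iii)] Those with difference $n$ have total weight $O_*(1)$, as do those
in which some difference occurs twice.
\item[(iv)] Each of the following families has total weight $O_*(1/m)$: the
candidates containing $i$ and $i'$; those containing $i$ and having difference
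$n$; and those having differences $n$ and $n'$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s$ and $a\in\{0,1\}$. For the indices $l\equiv a\pmod 2$, the ranges of
$u=y+\lambda_lsm$ are disjoint intervals. Since the $z_l$ are independent and
identically distributed, we may bound a sum over these $l$ of integrals in $y$
by a single integral over all real $u$.

The condition $x_l=i$ confines $u$ to an interval of length $1$, given $z_l$.
Integrating over $s$ and summing over $a$ gives (i).

For (ii), fix $h$ as well, and put $\lambda=\lambda_{a+h}-\lambda_a\ge1$. Given
$z_l$ and $z_{l+h}$, the conditions $x_l=i$ and $x_{l+h}=i+n$ confine $u$ to an
interval of length $1$, and then confine $s$ to an interval of length
$1/(\lambda m)$. They also imply $|n-\lambda sm|\le\eps^2m+1$, so that
$n/m\in\lambda[s_0,s_1)$. Thus at most $f_\beta(n)$ pairs $(a,h)$ contribute,
and each contributes at most
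$(1-5\eps)\eps/(s_1\lambda m)\le(1-5\eps)\eps/n$.

For (iii) and (iv), there are $O_*(1)$ ways to choose the indices involved.
Given all parameters except $z_l$, the integer $x_l$ takes any one value with
probability at most $1/(\eps^2m)$. In (iii) we impose one nontrivial linear
equation on the $x_l$. In (iv) we impose two, and one of them involves a
variable that the other does not. Each equation therefore multiplies the total
weight, which is $O(m)$, by $O_*(1/m)$.
\end{proof}

We discard the candidates in which some difference occurs twice. The total
weight is still $(1-O(\eps))p_\beta$.

Next, we turn (b) into a disjointness condition. For each $n<N$ with
$\kappa_n\ge1$, let $d_n$ be the least multiple of $\eps^2m$ that is at least
$\eps n/\kappa_n$. Since $n/\kappa_n\ge m$, we have
$$d_n\le(1+\eps)\eps n/\kappa_n,\qquad d_n\le\eps N .$$
The {\it $n$-cells} are the intervals $[vd_n,(v+1)d_n)$ for $v\in\Z$. We regard
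cells belonging to different $n$ as different objects. Choose an {\it offset}
$v_n$ uniformly modulo $Q+1$, and call an $n$-cell {\it open} if
$v\equiv v_n\pmod{Q+1}$. Consecutive open $n$-cells are separated by
$Qd_n\ge n/\kappa_n$ integers. Hence
\begin{equation}\label{open}
\text{an interval of $n$ integers meets at most $\kappa_n$ open $n$-cells.}
\end{equation}

Call $\beta$ {\it relevant} to an $n$-cell if the cell contains some $i$ such
that $i$ and $i+n$ lie in the same epoch of $\beta$. Such an epoch begins at a
multiple of $\eps N$ in a fixed interval of length at most $N-n+d_n$. So the
relevant labels have at most $Q\min(1,1-n/N+2\eps)$ phases, and the numbers
$$q_\beta(n)=\eps f_\beta(n)/\kappa_n$$
have sum at most $1$ over the relevant $\beta$. Give each $n$-cell at most one
label, choosing each relevant $\beta$ with probability $q_\beta(n)$. Give each
integer at most one label, choosing $\beta$ with probability $\pi_\beta$. All
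offsets and labels are chosen independently.

We return to the fixed pair $(\beta,E)$. The {\it cells of} a candidate $C$ are
obtained by taking, for each pair $i<i+n$ in $C$, the $n$-cell containing $i$.
By Lemma~\ref{weights}~(ii) we have $f_\beta(n)\ge1$ for such a pair, so this
cell is defined; also $\beta$ is relevant to it. Call $C$ {\it available} if its
cells are open, and all its elements and cells have label $\beta$. As the
differences of $C$ are distinct, this happens with probability
$$P(C)=\pi_\beta^{R}\prod_{n}\frac{q_\beta(n)}{Q+1},$$
where $n$ runs over the differences of $C$. Note that $1/P(C)=O_*(1)$.

Let $H(\beta,E)$ be the hypergraph with one edge for each available candidate
$C$, consisting of the elements and the cells of $C$.

\begin{lemma}\label{match}
There is an absolute constant $c_1$ such that, with probability $1-O_*(1/m)$,
the hypergraph $H(\beta,E)$ has a matching with at least $(1-c_1\eps)p_\beta$
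edges.
\end{lemma}

\begin{proof}
Give the edge of $C$ the weight $\omega(C)/P(C)$. The expected total weight is
$(1-O(\eps))p_\beta$. Two candidates are available independently unless they
share an element or a difference. By Lemma~\ref{weights}~(i) and (iii), the
variance of the total weight is therefore $O_*(m)$.

There are $O_*(m)$ integers and cells that belong to candidates. Let $V$ be one
of them, and let $Z$ be the total weight of the edges through $V$. Condition on
$V$ having label $\beta$ and, if it is a cell, being open; otherwise $Z=0$. If
$V$ is an integer, then $\E Z\le1-5\eps$ by Lemma~\ref{weights}~(i). If $V$ is
an $n$-cell, then by Lemma~\ref{weights}~(ii)
$$\E Z\le\frac{Q+1}{q_\beta(n)}\cdot d_n\cdot\frac{(1-5\eps)\eps f_\beta(n)}{n}
\le(1+\eps)^2(1-5\eps)\le1-\eps .$$
Under this conditioning, two candidates through $V$ are available independently
unless they share an element or a difference other than the one prescribed by
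$V$. So $Z$ has variance $O_*(1/m)$ by Lemma~\ref{weights}~(iv). If $Z>1$ then
$Z-\E Z\ge\eps Z$, and hence $Z\le Q^2(Z-\E Z)^2$. It follows that
$\E(Z\,{\bf 1}_{Z>1})=O_*(1/m)$.

Delete all edges through vertices with $Z>1$. The expected weight deleted is
$O_*(1)$. By the inequalities of Markov and Chebyshev, the remaining weight is
at least $(1-O(\eps))p_\beta$ with probability $1-O_*(1/m)$. No edge contains
two $n$-cells for the same $n$, so by Lemma~\ref{weights}~(iv) the edges through
any two vertices have total weight $O_*(1/m)$. The edges have size at most
$\Lambda^2$, and Theorem~\ref{kahn} applies.
\end{proof}

Say that $(\beta,E)$ {\it fails} if there is no such matching. We now arrange
that no pair fails. For fixed offsets, the random labelling is invariant in
distribution under translation by the least common multiple of $N$ and all the
numbers $(Q+1)d_n$, and so is the set of open cells. Each of these numbers is
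$\eps^2m$ times an integer of size $O_*(1)$, so their least common multiple is
$O_*(N)$. Thus there are only $O_*(1)$ pairs $(\beta,E)$ up to such
translations. By averaging, we can fix the offsets so that every pair fails with
probability $O_*(1/m)$ over the choice of labels.

Let $\xi_j$ record the labels of the integers in $B_j$ and of the cells
beginning in $B_j$. The event that some pair $(\beta,E)$ with $\min E\in B_j$
fails depends only on $\xi_{j-1},\xi_j,\xi_{j+1}$, and has probability
$O_*(1/m)$. We also want to ensure (d) and the following condition:
\begin{itemize}
\item[(e)] every interval $I$ with $|I|\ge m$ contains at most $2\eps|I|$
unlabelled integers, and at most $(1+\eps)\pi_\beta|I|$ integers with label
$\beta$, for each $\beta$.
\end{itemize}
Each count in (d) or (e) depends on at most $2|I|$ independent labels, and
changing one of them changes the count by at most $2$. By Azuma's inequality
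\cite[Chapter~7]{AS}, the count is too large with probability at most
$e^{-c_2|I|}$. Here and below $c_2,c_3>0$ depend only on $Q$ and $\Lambda$. If
the integers involved extend from $B_j$ to $B_{j+h-1}$, then $|I|\ge c_3hm$,
because $|I|\ge m$ and $n\le\Lambda^2|I|$. For given $j$ and $h$, the
probability that some such count is too large is thus
$O_*((hN)^3e^{-c_2c_3hm})$. For large $m$, Lemma~\ref{lll} with $\gamma=1$ gives
a labelling that satisfies (d) and (e), and for which no pair fails.

For each $(\beta,E)$ choose a matching with between $(1-c_1\eps)p_\beta$ and
$p_\beta$ edges. The corresponding candidates are our chains. They are disjoint,
and (a) holds by \eqref{span}. Chains with label $\beta$ in different epochs of
$\beta$ are more than $\eps N$ apart, so they share no cell. Chains with
different labels share no cell either. Hence each open $n$-cell contains at most
one $i$ with $i$ and $i+n$ in the same chain, and the other $n$-cells contain
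none. If $\kappa_n=0$, no chain has difference $n$. So (b) follows from
\eqref{open}.

It remains to prove (c). Let $I$ be an interval of $m$ integers. For each
$\beta$, extend $I$ to an interval $I_\beta$ of
$\lceil((1+b)s_1+2\eps^2)m\rceil$ integers. Apart from the labels of $O(1)$
phases, $I_\beta$ lies in $\min E+[8m,(1-4\eps)N]$ for some epoch $E$ of
$\beta$. Every chain of $(\beta,E)$ satisfies \eqref{span} and
$x_{l+2}-x_l\le|I_\beta|$, so it has at least two elements in $I_\beta$. These
chains therefore cover at least $2(1-c_1\eps)p_\beta$ integers of $I_\beta$. By
(e), the number of integers in $I_\beta$ with label $\beta$ is at most
$(1+\eps)\pi_\beta|I_\beta|\le2(1+O(\eps))p_\beta$. So only $O(\eps p_\beta)$ of
them are uncovered, and these bounds sum to $O(\eps m)$. By (e) and
\eqref{phase}, the exceptional phases and the unlabelled integers account for
$O(\eps m)$ further elements of $I$. This proves Theorem~\ref{cover}.
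\end{proof}

\section{The Krieger--Ochem--Rampersad--Shallit problem}\label{final}

In this section we assign letters to the chains and obtain our main result.

\begin{theorem}\label{main}
We have $\lim_{k\to\infty}k\alpha_k=2\sqrt{2e}-3$.
\end{theorem}

\begin{proof}
Fix labels and chains as in Theorem~\ref{cover}. Give each label $\beta$ its own
alphabet of $p_\beta$ letters. For each epoch of $\beta$, independently, choose
a uniformly random injection from the chains with label $\beta$ in that epoch to
this alphabet. Write the letter of each chain at all of its elements. This gives
a word indexed by the union of the chains.

Call a match {\it internal} if its ends lie in the same chain, and
{\it external} otherwise. The ends of an external $n$-match have the same label
$\beta$ and lie in different epochs of $\beta$, so $n>\eps N$ by (a). Internal
matches are controlled by (b). To control external ones we use the following
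estimate.

\begin{lemma}\label{perm}
Let $\sigma$ be a uniformly random injection from a set $\mathcal C$ to an
alphabet of $p\ge|\mathcal C|$ letters. Let $A(C,\ell)\ge0$ for each
$C\in\mathcal C$ and each letter $\ell$, and suppose that
$\mu=p^{-1}\sum_{C,\ell}A(C,\ell)$ is at most $\Lambda$. If $p$ is sufficiently
large in terms of $\Lambda$, then
$$\E\prod_{C\in\mathcal C}\bigl(1+A(C,\sigma(C))\bigr)\le e^{1.01\mu}.$$
\end{lemma}

\begin{proof}
Expanding the product, we see that the expectation is at most
$$\sum_{r=0}^{p}\frac{\mu^r}{r!}\cdot\frac{p^r}{p(p-1)\cdots(p-r+1)}.$$
The last fraction is at most $1.005^r$ for $r\le p/201$, and at most $e^r$ for
all $r\le p$. The terms with $r>p/201$ thus have sum at most
$\mu\sum_{r>p/201}e^r\Lambda^{r-1}/r!$, which is at most $0.005\mu$ for large
$p$. Finally, $e^{1.005\mu}+0.005\mu\le e^{1.01\mu}$.
\end{proof}

Put $\nu_n=\min(1,n/N)$.

\begin{lemma}\label{external}
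We can choose the injections, and erase the letters at no more than $2\eps m$
positions of each block, so that for all $n$ every interval of $n$ integers
contains at most $(0.7\nu_n+0.11)n/m$ external $n$-matches.
\end{lemma}

\begin{proof}
Let $X(n,I)$ be the number of external $n$-matches in an interval $I$. Let
$P_\beta(n,I)$ be the number of $i\in I$ such that $i$ and $i+n$ lie in chains
with label $\beta$ in different epochs of $\beta$; this number is not random.
Now let $\xi_j$ record the injections for the epochs beginning in $B_j$. We
write $x^+=\max(x,0)$, and we use the inequalities
$$x^+\le\tau^{-1}e^{\tau x}\quad(\tau>0),\qquad
e^x-1\le1.026x\quad(0\le x\le0.05).$$

Case 1: $\eps N<n\le\Lambda N$. Put $L=\eps^2\Lambda$, and cut each block into
$Q^2$ {\it segments} of length $Lm$. Let $I$ be a segment. If $P_\beta(n,I)>0$,
then an epoch of $\beta$ begins in $(\min I,\max I+n]$. This is possible for at
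most $Q(\nu_n+2\eps)$ phases. By (d) and \eqref{phase},
\begin{equation}\label{mean}
\sum_\beta P_\beta(n,I)/p_\beta\le0.64(\nu_n+2\eps)L .
\end{equation}

Call two chains {\it linked} if they have a difference in common. Let $X'$ count
the external $n$-matches in $I$ whose ends lie in chains that are not linked.
For such chains $C,C'$ there is at most one $i\in C$ with $i+n\in C'$.

Fix $\beta$ with $P_\beta(n,I)>0$. Since $|I|\le\eps N$, property (a) shows that
the integers $i$ counted by $P_\beta(n,I)$ lie in a single epoch, and the
integers $i+n$ lie in a single later epoch. Condition on the injection of the
first epoch, and apply Lemma~\ref{perm} to that of the second. Here we put
$\tau=0.05$, and take $A(C',\ell)=e^\tau-1$ if giving $C'$ the letter $\ell$
creates a match counted by $X'$, and $A(C',\ell)=0$ otherwise. Then
$\mu\le1.026\tau P_\beta(n,I)/p_\beta$, which is at most $\Lambda$ by (a).
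Different labels are independent, so \eqref{mean} gives
$$\E e^{\tau X'}\le\exp\bigl(0.67\tau(\nu_n+2\eps)L\bigr).$$
Put $K_n=\lfloor(0.7\nu_n+0.1)L\rfloor$. It follows that
$\E(X'-K_n)^+\le22e^{-0.004L}$.

We must also count matches between linked chains. Every difference of a chain is
at least $m$, and by (b) it occurs $O_*(1)$ times in each block. So each of the
$O_*(m)$ chains meeting $B_j$ is linked to $O_*(1)$ chains meeting
$B_j\cup\cdots\cup B_{j+\Lambda}$. Two distinct chains get the same letter with
probability $O_*(1/m)$, and then produce at most $\Lambda^2$ matches. The
expected number of external matches in $B_j$ between linked chains, summed over
all $n\le\Lambda N$, is therefore $O_*(1)$.

Let $D_j$ be the sum of $(X(n,I)-K_n)^+$ over all $n$ in the present range and
all segments $I\subseteq B_j$. By Markov's inequality,
\begin{equation}\label{short}
\Pr(D_j>\eps m)\le22\Lambda^2Q^3e^{-0.004\eps^2\Lambda}+O_*(1/m)
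\le e^{-0.003\eps^2\Lambda}.
\end{equation}
This event is determined by the $\Lambda+2$ variables
$\xi_{j-1},\ldots,\xi_{j+\Lambda}$.

Case 2: $(h-1)N<n\le hN$ for an integer $h>\Lambda$. Let
$I=B_j\cup\cdots\cup B_{j+h}$. By (d) and \eqref{phase},
$$\sum_\beta P_\beta(n,I)/p_\beta\le0.64(h+1)\Lambda .$$
Reveal the relevant injections one at a time, in the order in which their epochs
begin. When we reach an epoch of $\beta$, let $r(C',\ell)$ be the number of
$i\in I$ that carry the letter $\ell$ of its alphabet and satisfy $i+n\in C'$,
where $C'$ is one of its chains. As $n>N$, these numbers are already determined.
Each is at most $\Lambda$. Their sum is the part of $P_\beta(n,I)$ for which
$i+n$ lies in this epoch, so it is not random, and it is at most
$\Lambda p_\beta$. Put $\tau=0.05/\Lambda$ and apply Lemma~\ref{perm} at each
step, with
$A(C',\ell)=e^{\tau r(C',\ell)}-1\le1.026\tau\,r(C',\ell)$. We obtain
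$$\E e^{\tau X(n,I)}\le\exp\bigl(0.67\tau(h+1)\Lambda\bigr).$$
Put $K_n=\lfloor0.8n/m\rfloor$. It follows that
$\E(X(n,I)-K_n)^+\le22\Lambda e^{-0.006h}$.

Let $D_{j,h}$ be the sum of $(X(n,I)-K_n)^+$ over the $N$ values of $n$ that
belong to $h$. Then
\begin{equation}\label{long}
\Pr(D_{j,h}>\eps m/h^3)\le22\Lambda^2Qh^3e^{-0.006h}\le e^{-0.005h}.
\end{equation}
This event is determined by the $2h+2$ variables $\xi_{j-1},\ldots,\xi_{j+2h}$.

Now take $\gamma=0.001\eps^2$ in Lemma~\ref{lll}. The resulting $\delta$ depends
only on $Q$, so for large $\Lambda$ the bounds \eqref{short} and \eqref{long}
satisfy its hypothesis. Choose injections that avoid all these events. For each
pair $(n,I)$ considered in either case, select $(X(n,I)-K_n)^+$ of the external
$n$-matches $i\in I$, and erase the letters at these positions $i$. Each block
loses at most
$$\eps m+\sum_{h>\Lambda}(h+1)\frac{\eps m}{h^3}\le2\eps m$$
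letters, and afterwards each such $I$ contains at most $K_n$ external
$n$-matches.

In Case 1, an interval of $n$ integers meets at most
$n/(Lm)+2\le(1+2\eps)n/(Lm)$ segments. In Case 2, it lies within $h+1$
consecutive blocks. The stated bound follows in both cases.
\end{proof}

We can now finish the construction. By (c) and Lemma~\ref{external}, every
interval of $100m$ integers contains $O(\eps m)$ positions without a letter.
Fill these positions using Theorem~\ref{sparse}, with $M=100m$ and $O(\eps m)$
new letters. We get a word $\bf w$ indexed by $\Z$, over at most
$(c+O(\eps))m$ letters.

We claim that $\bf w$ has similarity at most $1/m$. Let $n\ge1$, put $t=n/m$,
and count the $n$-matches in an interval of $n$ integers. The new letters
contribute at most $\lfloor t/100\rfloor$. We may assume that
$\eps\Lambda>100$.

If $t<100$, all the matches are internal, and by (b) there are at most
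$\kappa_n\le t$ of them.

If $t\ge100$, then $f(t)\le0.69t$ by Lemma~\ref{pattern}. By (b), the number of
internal matches is at most
$$0.69t(1-\nu_n+2\eps)+1\le0.7t(1-\nu_n)+0.02t;$$
this also holds for $n\ge N$, when there are none. By Lemma~\ref{external}, the
total number of matches is at most
$$0.7t(1-\nu_n)+0.02t+(0.7\nu_n+0.11)t+0.01t=0.84t .$$
This proves the claim.

Thus there is an absolute constant $c_4$ such that $\alpha_k\le1/m$ whenever $m$
is a sufficiently large multiple of $Q^2$ and $k\ge(c+c_4\eps)m$. Taking the
largest such $m$ for each large $k$, we get $\limsup k\alpha_k\le c+c_4\eps$.
Since $Q$ can be arbitrarily large, the theorem follows from
Corollary~\ref{liminf}.
\end{proof}

\end{document}
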